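\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{On the error term in Mahler's formula for Thue inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $F$ be an integral binary form such that $0<|F(x,y)|\le h$ has finitely many integer solutions for each $h$. We find the secondary terms in the number of solutions and prove an asymptotic formula for the mean square of the remainder. This yields a classification of binary forms by the size of the error in Mahler's theorem, which was asked for by Bean.

\section{Introduction}

Suppose $F\in\Z[x,y]$ is a fixed binary form of degree $n\ge2$. Define
$$N_F(h):=\#\{(x,y)\in\Z^2:\ 0<|F(x,y)|\le h\}.$$
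Let $\DD$ be the region $|F|\le1$ and $\CC$ the curve $|F|=1$. When $F$ is irreducible and $n\ge3$, Mahler \cite{Ma} proved in 1933 that
\begin{equation}\label{mahler}
N_F(h)=A_Fh^{2/n}+O(h^{1/(n-1)}),
\end{equation}
where $A_F$ is the area of $\DD$. By work of Thunder \cite{Th}, it is enough that the discriminant be non-zero; see \cite[Lemma 2.1]{SX}. In 1994 Bean \cite{Be} raised the question of classifying forms according to the size of the error in \eqref{mahler}.

Precise information is available in special cases. For $F=x^2+y^2$ and $F=xy$ we have the circle and divisor problems, where Cram\'er \cite{Cr} evaluated the mean square of the error term. Zhai and Cao \cite{ZC} did this for $F=x^ay^b$. For sums and differences of two $n$-th powers, Kr\"atzel found the secondary terms (see \cite{Kr}) and K\"uhleitner \cite{Ku1,Ku2} evaluated the mean square. Bleher \cite{Bl} treated smooth ovals of positive curvature. Points of zero curvature on the boundary of a bounded domain were studied by Randol, Colin de Verdi\`ere, Kr\"atzel, Nowak, M\"uller and Peter (see \cite[\S3.1]{IKKN}), and mean square upper bounds for convex domains with such points are given in \cite{ISS}.

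For a general form, $\DD$ is neither convex nor bounded, and its asymptotes have irrational slopes. The frequencies of the corresponding Voronoi series then accumulate at zero. In this paper we extend Cram\'er's theorem to all binary forms for which the question makes sense.

Call $F$ {\it admissible} if it is not a constant multiple of a power of a linear form or of an irreducible indefinite quadratic form. For the excluded forms $N_F(h)$ is infinite when $h$ is large. Let $H:=F_{xx}F_{yy}-F_{xy}^2$. For admissible $F$ this form is not identically zero, so it has finitely many zeros on $\CC$. These are the points of zero curvature, which we call {\it flat points}. A flat point $P$ has {\it order} $r=r_P\ge3$ if the tangent meets $\CC$ there with multiplicity $r$. It is {\it rational} if the tangent is parallel to a non-zero integer vector.

The main term is
\begin{align}\label{main}
M_F(h):={}&(A_F+B_F\log h)h^{2/n}+4\sum_L\zeta(a/b)\Big(\frac h{|F_L|}\Big)^{1/b}\\
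&+\sum_P\sum_{i=1}^{r_P-1}h^{(1-i/r_P)/n}\,\Phi_{P,i}(\ell_Ph^{1/n}).\nonumber
\end{align}
Here $L$ runs, up to sign, over the primitive integral linear factors of $F$ of multiplicity $a\ne n/2$. We put $b=n-a$, and $F_L$ is the value of $F/L^a$ at a primitive integer zero of $L$. The point $P$ runs over the rational flat points. The numbers $\ell_P>0$ and the continuous $1$-periodic functions $\Phi_{P,i}$ are defined in Section 3. If $\DD$ has finite area, then $A_F$ is this area and $B_F=0$. Otherwise $A_F$ and $B_F$ are constants which also arise in Section 3. Put
$$\Delta_F(h):=N_F(h)-M_F(h).$$

{\bf Theorem 1.} Suppose $F$ is admissible. There is a $\delta=\delta(n)>0$ such that
\begin{equation}\label{ms}
\int_1^X\Delta_F^2(h)\,dh=c_FX^{1+1/n}+O(X^{1+1/n-\delta}),
\end{equation}
where
\begin{align*}
c_F&:=\frac{n^3(n-1)}{2\pi^2(n+1)}\sum_{\lambda>0}\frac{|g_F(\lambda)|^2}{\lambda^3},\\
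g_F(\lambda)&:=\sum_{\substack{z\in\CC,\ H(z)\ne0\\ (\lambda/n)\nabla F(z)\in\Z^2}}\frac{e(-\sgn H(z)/8)}{|H(z)|^{1/2}}.
\end{align*}
Both series converge absolutely, and $c_F>0$. Moreover $h^{-1/(2n)}\Delta_F(h)$ has a limiting distribution, with mean $0$ and variance $(1+1/n)c_F$.

\medskip
{\bf Theorem 2.} Suppose $n\ge3$ and $F$ has non-zero discriminant. Then $\Delta_F(h)\ll h^{2/(3n)}$, and the error $D_F(h):=N_F(h)-A_Fh^{2/n}$ in \eqref{mahler} behaves as follows.

(i) If $F$ has a rational linear factor, then
$$D_F(h)\sim4\zeta\Big(\frac1{n-1}\Big)\sum_L\Big(\frac h{|F_L|}\Big)^{1/(n-1)}.$$

(ii) If $F$ has no rational linear factor but $\CC$ has rational flat points, and $r$ is their largest order, then
$$D_F(h)=O(h^{(1-1/r)/n}),\qquad D_F(h)=\Omega_\pm(h^{(1-1/r)/n}).$$

(iii) In all other cases $D_F=\Delta_F$. Thus $D_F$ satisfies \eqref{ms}, and
$$D_F(h)=O(h^{2/(3n)}),\qquad D_F(h)=\Omega_\pm(h^{1/(2n)}).$$

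{\bf Remark 1.} An irreducible cubic form of discriminant $D$ is a sum $U^3+V^3$ of cubes of complex linear forms, and $H$ is proportional to $UV$. So it falls under (ii) if $-3D$ is a square, and under (iii) otherwise. For $x^3-2y^3$ the true order of $D_F(h)$ is $h^{2/9}$. For $x^3-xy^2-y^3$ its order in mean square is $h^{1/6}$. In both cases \eqref{mahler} gives $O(h^{1/2})$.

{\bf Remark 2.} For $F=x^2+y^2$ we have $|g_F(\sqrt m)|=r_2(m)/2$, where $r_2(m)$ counts representations as a sum of two squares. Hence $c_F=(3\pi^2)^{-1}\sum r_2^2(m)m^{-3/2}$, which is Cram\'er's constant.

{\bf Remark 3.} In case (iii) the exact order is determined in mean square only. The bound $O(h^{1/(2n)+\varepsilon})$ for every $h$ would be the analogue of the conjecture in the circle problem, and we do not prove it. Our implied constants are in general ineffective, because we use Roth's theorem.

\medskip
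The proof cuts $\CC$ into infinitely many arcs and gives each arc its own basis of $\Z^2$. Roth's theorem shows that the numbers of lattice lines meeting successive arcs decrease geometrically. Each arc contributes a sum of sawtooth functions. We transform these sums by the method of Zhai and Cao \cite{ZC}, who truncate the Fourier series very late, apply stationary phase, and bound the tail in mean square by a spacing estimate. Adapting the basis to an arc is a classical device (see \cite{Hu}), and Roth's theorem was used to bound the number of large solutions in \cite[Theorem 8]{HB2} and \cite[Lemma 2.2]{SX}.

\medskip
{\bf Notations.} We write $e(u)=e^{2\pi iu}$, $\{u\}$ for the fractional part, $\psi(u)=\{u\}-1/2$, and $\|u\|$ for the distance from $u$ to $\Z$. The Hurwitz zeta-function is $\zeta(s,\theta)$, with $\zeta(s,0):=\zeta(s,1)$ for $s<0$. The letter $C$ denotes a positive constant depending only on $n$, and $\varepsilon$ an arbitrarily small one; both may change from line to line. Implied constants may depend on $F$, on $\varepsilon$ and on the order of a derivative. The parameter $T$ is large, $K$ runs over $1,2,4,\dots$, and
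$$\|\varphi\|_T:=\Big(\frac1T\int_T^{2T}|\varphi(R)|^2dR\Big)^{1/2}.$$
We fix a smooth even function $\rho$ which is non-increasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

\section{Some preliminary lemmas}

Lemma 2.1 can be found in \cite{HB1}. The first part of Lemma 2.2 is van der Corput's estimate, which follows from \cite[Theorem 2.2]{GK} and the Erd\H os--Tur\'an inequality. The second part follows by applying the first to $\phi\pm2\eta$. The other lemmas are also of a standard kind; Lemma 2.4 is a form of Navot's formula \cite{Na}.

\medskip
{\bf Lemma 2.1.} For $Q\ge2$ we have
$$-\psi(u)=\Im\sum_{1\le k<Q}\frac{e(ku)}{\pi k}+O\Big(\min\Big(1,\frac1{Q\|u\|}\Big)\Big).$$

{\bf Lemma 2.2.} Suppose $M\ge1$ and $0<\Lambda\le|\phi''|\le B\Lambda$ on an interval $J$ of length at most $M$. Then, for $\eta>0$,
\begin{align*}
\sum_{m\in J}\psi(\phi(m))&\ll BM\Lambda^{1/3}+\Lambda^{-1/2},\\
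\#\{m\in J:\|\phi(m)\|\le\eta\}&\ll M\eta+BM\Lambda^{1/3}+\Lambda^{-1/2}.
\end{align*}

{\bf Lemma 2.3.} Suppose $M,N\ge1$, and $\phi,w$ are smooth real functions on an interval $J$ of length $\asymp M$, with
$$|\phi''|\asymp NM^{-2},\qquad\phi^{(i)}\ll NM^{-i}\ (i\ge3),\qquad w^{(i)}\ll M^{-i}\ (i\ge0).$$
Suppose the support of $w$ is at distance $\gg M$ from the ends of $J$, and define $m_l$ by $\phi'(m_l)=l$. Then
$$\sum_mw(m)e(\phi(m))=\sum_{l\in\phi'(J)}\frac{w(m_l)}{|\phi''(m_l)|^{1/2}}\,e\Big(\phi(m_l)-lm_l+\frac{\sgn\phi''}8\Big)+O\Big(1+\frac MN\Big).$$

\begin{proof}
Apply Poisson summation, and let $d$ be the distance from $l$ to $\phi'(J)$. There are $O(1+N/M)$ integers $l$ with $d\le1+N/M$. For each of them, stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Ho} gives the displayed term, if there is one, with error $O(MN^{-3/2})$. For the other $l$, two integrations by parts give $O(M^{-1}d^{-2})$.
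\end{proof}

{\bf Lemma 2.4.} Suppose $G$ is a fixed smooth function on $(0,\infty)$ which vanishes for large $u$. Suppose that near $0$ we have $G(u)=\sum_ic_iu^{\alpha_i}+G_0(u)$, where the sum is finite, $\alpha_i<1$, $G_0(0+)=0$ and $G_0''$ is integrable. Then, uniformly for $R\ge1$ and $0<\theta\le1$,
$$R\sum_{m\ge0}G\Big(\frac{m+\theta}R\Big)=R^2\int_0^\infty G(u)\,du+\sum_ic_i\zeta(-\alpha_i,\theta)R^{1-\alpha_i}+O(1).$$
A divergent integral means its finite part. If $\alpha_i=-1$, we take $\theta=1$ and replace $\zeta(1,1)$ by $\log R$ plus a constant.

\begin{proof}
The Mellin transform $\tilde\rho(s)$ decays rapidly on vertical lines, and its only pole is at $0$, with residue $1$. For $G(u)=u^\alpha\rho(u)$ the left side is
$$\frac R{2\pi i}\int_{(3)}\tilde\rho(s)R^{s-\alpha}\zeta(s-\alpha,\theta)\,ds.$$
Move the line to $\Re s=\min(\alpha,0)-1$. The poles $s=1+\alpha$ and $s=0$ give the main terms, and the new integral is $O(1)$ uniformly in $\theta$. After subtracting such functions from $G$ and extending by zero, we have a continuous function whose derivative has bounded variation. For it the Euler--Maclaurin formula gives the result.
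\end{proof}

{\bf Lemma 2.5.} For finitely many real $\lambda_j$ and complex $\gamma_j$ we have
$$\Big\|\sum_j\gamma_je(\lambda_jR)\Big\|_T^2\ll\sum_j|\gamma_j|^2\cdot\max_y\#\{j:|\lambda_j-y|\le1/T\}.$$

\begin{proof}
Majorize the indicator function of $[T,2T]$ by a multiple of a Fej\'er kernel whose Fourier transform is supported in $[-1/T,1/T]$. Expand the square and use $2|\gamma_i\gamma_j|\le|\gamma_i|^2+|\gamma_j|^2$.
\end{proof}

\section{A dissection of the curve $|F|=1$}

From now on $F$ is admissible, $h=R^n$ and $T\le R\le2T$. Coordinates are called {\it integral} if they come from the standard ones by a matrix in $GL_2(\Z)$.

A {\it chart} $\fa$ consists of integral coordinates $(x,y)$, numbers $0<\mu\le1$ and $\nu>0$, a compact interval $I$, and smooth functions $f$ and $W$ on $I$, with the following properties. The graph $y=f(x)$ lies on $\CC$, and $\DD$ lies locally below it. We have $0\le W\le1$, and the support of $W$ is at distance $\gg\mu$ from the ends of $I$. For $u\in I$,
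\begin{gather}
|I|\asymp\mu,\qquad|u|\gg\mu,\qquad\nu\gg\mu^{9/8},\label{c1}\\
|f''|\asymp\nu\mu^{-2},\qquad f^{(i)}\ll\nu\mu^{-i},\qquad W^{(i)}\ll\mu^{-i}\qquad(i\ge1).\label{c2}
\end{gather}
Finally, with $Z:=1/\mu$,
\begin{equation}\label{c3}
\nu,\ u,\ f(u)\text{ and the entries of the coordinate change are }O(Z^C).
\end{equation}
We extend $W$ by zero, regard it also as a function on $\CC$, and put
$$S_\fa(R):=\sum_mW(m/R)\,\psi(Rf(m/R)).$$

{\bf Proposition 3.1.} There is a countable family of charts, independent of $T$ and with uniform implied constants, such that:

(a) the functions $W$ have sum $1$ at every non-flat point of $\CC$;

(b) $\sum_\fa\mu^\varepsilon<\infty$, and $\sum_\fa(\mu\nu)^{1/3}<\infty$ if $\DD$ has finite area;

(c) we have
\begin{equation}\label{red}
\Delta_F(R^n)=-\sum_{\fa:\ \mu\ge T^{-3/4}}S_\fa(R)+O(T^{1/3}).
\end{equation}

The proof occupies this section. We sum along vertical lines by the formula
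\begin{equation}\label{em}
\sum_{y\le Y}\varphi(y)=\int_{-\infty}^Y\varphi(y)\,dy-\psi(Y)\varphi(Y)+O\Big(\int_{-\infty}^Y|\varphi''(y)|\,dy\Big),
\end{equation}
valid for smooth $\varphi$ vanishing near $-\infty$.

\subsection{Cusps and flat points}

A {\it cusp} is a ray from the origin on which $F$ vanishes. It is {\it rational} if it contains a non-zero integer point. Choose linear coordinates $(t,s)$, integral in the rational case, in which the ray is $t=0$, $s>0$. Write $F=t^aF_1(t,s)$ with $F_1(0,1)\ne0$, and put $b=n-a\ge1$. In a narrow sector around the ray, and for $s\ge s_0$ with $s_0$ large, $\DD$ is the region between two branches of $\CC$. Solving $|F|=1$ for $t/s$ by the inverse function theorem, we can write them in either of the forms
\begin{equation}\label{cusp}
t=\pm s^{-b/a}\Theta_\pm(s^{-n/a}),\qquad s=|t|^{-a/b}\Theta^*_\pm(|t|^{n/b}).
\end{equation}
Here $\Theta_\pm$ and $\Theta^*_\pm$ are analytic and positive at $0$, and $\Theta^*_\pm(0)=|F_1(0,1)|^{-1/b}$. We attach to the cusp the weight $\chi$ which is $1-\rho(s/s_0)$ in the sector and $0$ elsewhere.

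If the cusp is irrational, the conjugates of the linear factor $t$ also have multiplicity $a$. Hence $2a\le n$, and equality is excluded by admissibility. So
\begin{equation}\label{ab}
a<b\quad\text{at an irrational cusp.}
\end{equation}

Now let $P$ be a flat point of order $r$. By Euler's identity no tangent of $\CC$ passes through the origin. Choose linear coordinates $(t,s)$, integral in the rational case, in which $P=(\ell,s_P)$ and the tangent is $t=\ell$, with $\ell=\ell_P>0$. Near $P$ the region $\DD$ is given by
\begin{equation}\label{flat}
t\le\ell+c(s-s_P)^r+\cdots,\qquad c\ne0,
\end{equation}
with a convergent power series on the right. For a small $\sigma_0>0$ we attach to $P$ the weight
$$\chi=\rho((s-s_P)/\sigma_0)\,\rho((t-\ell)/\sigma_0^r).$$

We may assume that all these weights have disjoint supports. On $\DD$, the remaining weight $\chi_*:=1-\sum\chi$ agrees with a smooth function of compact support which vanishes near the flat points. We count the integer points $v\in R\DD$ with each of the weights $\chi(v/R)$ and $\chi_*(v/R)$ in turn.

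\subsection{The rational cusps and flat points}

Here we take $(x,y)=(t,s)$ and put
$$G(u):=\int_{\{y:\,(u,y)\in\DD\}}\chi(u,y)\,dy.$$
Apply \eqref{em} on each line $x=m$, omitting $m=0$ at a cusp. There are $O(R)$ relevant lines, each with error $O(1/R)$. So the weighted count is
\begin{equation}\label{rat}
R\sum_mG(m/R)-\sum_f\sum_m\chi\big(m/R,f(m/R)\big)\psi(Rf(m/R))+O(1).
\end{equation}
The functions $f$ describe the two branches of $\CC$ which run into the cusp or flat point. On a branch with $\DD$ above it we have replaced $y$ by $-y$.

Put $u_0=0$ at a cusp and $u_0=\ell$ at a flat point. Split the $\psi$-sums by a smooth dyadic partition into ranges $|m/R-u_0|\asymp\mu$. By \eqref{cusp} and \eqref{flat} this gives charts, with
\begin{equation}\label{nurat}
\nu=\mu^{-a/b}\ \text{ at a cusp},\qquad\nu=\mu^{1/r}\ \text{ at a flat point}.
\end{equation}
Those with $\mu<T^{-3/4}$ together involve $O(T^{1/4})$ values of $m$, and so contribute $O(T^{1/4})$.

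It remains to evaluate the first sum in \eqref{rat}. The function $G$ is smooth away from $u_0$. At a cusp put $\kappa:=\int_0^\infty\rho(y/s_0)\,dy$. By \eqref{cusp}, for small $u$,
$$G(u)=|F_1(0,1)|^{-1/b}|u|^{-a/b}-\kappa+|u|\cdot(\text{a power series in }|u|^{n/b})$$
on each side of $0$. If $a\ne b$, Lemma 2.4 gives
\begin{equation}\label{cuspmain}
R\sum_{m\ne0}G(m/R)=R^2\int G+2\zeta(a/b)|F_1(0,1)|^{-1/b}R^{n/b}+\kappa R+O(1).
\end{equation}
If $a=b$, the second term is replaced by a combination of $R^2\log R$ and $R^2$. The integer points on the ray itself have total $\chi_*$-weight $\kappa R+O(1)$. They must be removed from the count, and this cancels the term $\kappa R$. Each linear factor $L$ gives two cusps, so we obtain the sum over $L$ in \eqref{main}.

At a flat point, inverting \eqref{flat} gives convergent expansions
$$G(\ell\pm w)=G(\ell)+\sum_{i\ge1}c_i^\pm w^{i/r}\qquad(w>0\text{ small}).$$
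With $\beta=|c|^{-1/r}$, the pair $(c_1^-,c_1^+)$ is $(\beta,-\beta)$ for odd $r$, and is $(2\beta,0)$ or $(0,-2\beta)$ for even $r$. In every case
\begin{equation}\label{pos}
c_1^--c_1^+>0.
\end{equation}
Define
\begin{equation}\label{Phi}
\Phi_{P,i}(w):=c_i^-\zeta(-i/r,\{w\})+c_i^+\zeta(-i/r,\{-w\}).
\end{equation}
Apply Lemma 2.4 on both sides of $\ell$. Since $\zeta(0,\theta)+\zeta(0,1-\theta)=0$, we get
\begin{equation}\label{flatmain}
R\sum_mG(m/R)=R^2\int G+\sum_{i=1}^{r-1}R^{1-i/r}\Phi_{P,i}(\ell R)+O(1).
\end{equation}
This holds first for $\ell R\notin\Z$, and then for all $R$ by continuity.

\subsection{The irrational cusps and flat points}

We split $\chi$ into {\it pieces} indexed by $j\ge0$. At a cusp put
$$\sigma_j=2^js_0,\qquad\tau_j=\sigma_j^{-b/a},\qquad\chi_j=1-\rho(s/\sigma_j)\ \text{ in the sector}.$$
At a flat point put
$$\sigma_j=2^{-j}\sigma_0,\qquad\tau_j=\sigma_j^r,\qquad\chi_j=\rho((s-s_P)/\sigma_j)\,\rho((t-\ell)/\tau_j).$$
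The $j$-th piece is $\chi_j-\chi_{j+1}\ge0$. At a cusp we multiply it by a fixed cut-off in $t/\tau_j$, without changing it on $\DD$. Let
$$B_j(t,s):=(t/\tau_j,\,s/\sigma_j),\qquad\omega_j:=(\sigma_j\tau_j)^{1/2}.$$
By \eqref{ab}, the numbers $\omega_j$ decrease geometrically in both cases, and $\sigma_j^{\pm1},\tau_j^{\pm1}\le\omega_j^{-C}$.

After applying $B_j$ and a translation, the piece becomes a fixed smooth function of compact support. Near this support the image of $\CC$ converges, with all derivatives, to $t=\pm\Theta_\pm(0)s^{-b/a}$ or to $t=cs^r$. The support avoids the origin. Hence on and near it the image of $\CC$ is uniformly smooth, and its curvature is $\asymp1$ in absolute value.

We next show that the lattice $B_j\Z^2$ is only slightly distorted. The ratio of the coefficients of the linear form $t$ is algebraic and irrational. At a flat point it is algebraic because the direction of $P$ is a root of $H$. Roth's theorem \cite{Ro} therefore gives
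$$|t(v)|\,|v|^{1+\varepsilon}\gg1\qquad(v\in\Z^2\setminus\{0\}).$$
Since $|t(v)|\le\tau_j|B_jv|$ and $|v|\ll\sigma_j|B_jv|$, it follows that $|B_jv|\gg\omega_j^{-1+\varepsilon}$. The determinant of the lattice is $\asymp\omega_j^{-2}$, so a reduced basis satisfies
\begin{equation}\label{roth}
\omega_j^{-1+\varepsilon}\ll|b_1|\le|b_2|\ll\omega_j^{-1-\varepsilon}.
\end{equation}

By a fixed partition of unity in the transformed plane, split each piece into $O(1)$ smooth weights $\chi'$ whose transformed supports have sufficiently small diameter. Suppose the support of $\chi'$ contains a point $z_0\in\CC$. With $q=\lceil|b_2|/|b_1|\rceil$, the four lines spanned by $b_1$, $b_2$ and $b_2\pm qb_1$ make angles $\gg1$ with each other. So one of $b_2$, $b_2\pm qb_1$ makes an angle $\gg1$ both with the tangent of $B_j\CC$ at $B_jz_0$ and with the line spanned by $B_jz_0$. Call it $e_2$, and put $e_1=b_1$. Define integral coordinates by
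$$B_jz=xe_1+ye_2,$$
choosing the sign of $e_2$ so that $\DD$ lies below $\CC$ near $z_0$. Take $\mu\asymp1/|e_1|$ and $\nu\asymp1/|e_2|$. By \eqref{roth},
\begin{equation}\label{nuirr}
\omega_j^{1+\varepsilon}\ll\nu\ll\mu\ll\omega_j^{1-\varepsilon},\qquad\mu\nu\asymp\omega_j^2.
\end{equation}

The linear map $B_jz\mapsto(x/\mu,y/\nu)$ and its inverse are bounded. By the first condition on $e_2$, the curve near $z_0$ is therefore a graph $y=f(x)$, and $f$ and $W(u):=\chi'(u,f(u))$ satisfy \eqref{c2}. The second condition and the bound $|B_jz_0|\gg1$ give $|u|\gg\mu$. The rest of \eqref{c1} and \eqref{c3} follows from \eqref{roth} and \eqref{nuirr}. Thus we have a chart $\fa$.

Suppose $\omega_j\ge T^{-7/8}$, so that $R\mu\ge1$. Apply \eqref{em} to $\chi'(v/R)$ on each of $O(R\mu)$ vertical lines; each error is $O(1/(R\nu))$. The integral $G(u)=\int_{y\le f(u)}\chi'(u,y)\,dy$ satisfies $\int|G''|\ll\nu/\mu\ll1$, so $R\sum_mG(m/R)=R^2\int G+O(1)$. Hence
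\begin{equation}\label{bump}
\sum_{v\in\Z^2\cap R\DD}\chi'(v/R)=R^2\int_\DD\chi'-S_\fa(R)+O(\mu/\nu),
\end{equation}
where $\mu/\nu\ll T^\varepsilon$. If the support of $\chi'$ does not meet $\CC$, the same argument with the basis $b_1,b_2$ gives \eqref{bump} without $S_\fa$. There are $O(\log T)$ pieces with $\omega_j\ge T^{-7/8}$. Among their charts, each one with $\mu<T^{-3/4}$ has $S_\fa\ll T^{1/4}$ and may be dropped.

Let $J$ be the first index with $\omega_J<T^{-7/8}$. By \eqref{nuirr}, all charts with $j\ge J$ have $\mu<T^{-3/4}$. We also have $R^2\int_\DD\chi_J\ll T^{1/4}$. By \eqref{roth}, a disc of radius $O(R)$ contains $O(1+R^2\omega_j^{2-\varepsilon})$ points of $B_j\Z^2$. At a flat point we use this with $j=J$. At a cusp we use it for each $j\ge J$, with the disc centred at the origin; for all but $O(\log T)$ of these $j$ the disc contains no non-zero lattice point. In both cases
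\begin{equation}\label{tail}
\sum_{v\in\Z^2\cap R\DD}\chi_J(v/R)\ll T^{1/4+\varepsilon}.
\end{equation}

\subsection{Completion of the proof of Proposition 3.1}

Treat $\chi_*$ as one further piece, with $B_j$ replaced by the identity. This gives finitely many charts, and \eqref{bump} holds with error $O(1)$.

Part (a) is clear from the construction, and (b) follows from \eqref{nurat} and \eqref{nuirr}, since $\DD$ has finite area exactly when $a<b$ at every cusp. Adding \eqref{rat}, \eqref{bump} and \eqref{tail}, and inserting \eqref{cuspmain} and \eqref{flatmain}, we obtain (c). The terms in $R^2$ and $R^2\log R$ define $A_F$ and $B_F$. If the area of $\DD$ is finite, there is no logarithm and the integrals add up to this area. \qed

\section{A Voronoi type formula for $\Delta_F(h)$}

In a chart put $p(u):=f(u)-uf'(u)$. Euler's identity gives
$$F_{xx}F_y^2-2F_{xy}F_xF_y+F_{yy}F_x^2=\frac n{n-1}FH.$$
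Differentiating $F(u,f(u))=\pm1$, we find
\begin{equation}\label{p}
p=\frac{nF}{F_y}>0,\qquad f''=-\frac{Hp^3}{n^2(n-1)},
\end{equation}
where $F$, $F_y$ and $H$ are evaluated at $(u,f(u))$. The sign of $p$ expresses the fact that $\DD$ lies below the graph. By \eqref{c2} and \eqref{c3},
\begin{equation}\label{pb}
Z^{-C}\ll p(u)\ll Z^C.
\end{equation}

For integers $k\ge1$ and $l\in kf'(I)$, let $u\in I$ be the solution of $kf'(u)=l$. Define
$$\lambda_{k,l}:=kf(u)-lu=kp(u),\qquad\gamma_{k,l}:=\frac{W(u)\,e(\sgn f''/8)}{k^{3/2}|f''(u)|^{1/2}}.$$
The pairs $(k,l)$ with $K\le k<2K$ form the {\it block} $(\fa,K)$. Put
$$V_{\fa,K}(R):=\sum_{K\le k<2K}\ \sum_{l\in kf'(I)}\gamma_{k,l}\,e(\lambda_{k,l}R),\qquad E(R):=R^{-1/2}\Delta_F(R^n).$$
A block has $O(K(1+K\nu/\mu))$ terms, each with $|\gamma_{k,l}|^2\ll K^{-3}\mu^2/\nu$. So by \eqref{c1},
\begin{equation}\label{l2}
\sum_{K\le k<2K}\sum_l|\gamma_{k,l}|^2\ll K^{-1}(\mu+\mu^2/\nu)\ll K^{-1}\mu^{7/8}.
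\end{equation}

{\bf Lemma 4.1.} There is a power of two $Q$ with $T\le Q\le T^C$ such that
$$\Big\|E-\frac1\pi\Im\sum_{\fa:\ \mu\ge T^{-3/4}}\ \sum_{K<Q}V_{\fa,K}\Big\|_T\ll T^{-1/6}.$$

\begin{proof}
By Proposition 3.1(b), there are $O(T^\varepsilon)$ charts in \eqref{red}. Insert Lemma 2.1 into each $S_\fa$. Only $O(T^C)$ values of $m$ occur. For each of them, the $R\in[T,2T]$ with $m/R\in I$ form an interval, on which $Rf(m/R)$ has derivative $p(m/R)$. By \eqref{pb} and a change of variable,
$$\int\min\Big(1,\frac1{Q\|Rf(m/R)\|}\Big)^2dR\ll\frac{T^C}Q$$
over this interval. Hence the total truncation error has norm $O(1)$ when $Q$ is a large enough power of $T$.

For each $k<Q$ apply Lemma 2.3, with $M=R\mu\ge1$ and $N=kR\nu\ge1$. This gives
$$\frac1k\sum_mW(m/R)\,e(kRf(m/R))=R^{1/2}\sum_l\gamma_{k,l}\,e(\lambda_{k,l}R)+O\Big(\frac{1+\mu/\nu}k\Big).$$
Since $\mu/\nu\ll T^{3/32}$, these errors total $O(T^{1/8})$. The lemma now follows from \eqref{red}.
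\end{proof}

\section{On the frequencies $\lambda_{k,l}$}

\subsection{The number of frequencies in a short interval}

{\bf Lemma 5.1.} Suppose $y$ is real and $0<\eta\le\mu$. The number of pairs in the block $(\fa,K)$ with $|\lambda_{k,l}-y|\le\eta$ is
$$\ll K\min\big(1,\ Z^C(K^{-1/3}+\eta)\big).$$

\begin{proof}
Since $p'=-uf''\ne0$, we may define $\Psi:=f'\circ p^{-1}$ on $p(I)$. Then
$$l=k\Psi(\lambda_{k,l}/k),\qquad\Psi'(p(u))=-\frac1u,\qquad\Psi''(p(u))=-\frac1{u^3f''(u)}.$$
In particular $\Psi'\ll1/\mu$. For fixed $k$, the possible $l$ therefore lie in an interval of length $O(\eta/\mu)=O(1)$. This proves the first bound.

If $y/k\notin p(I)$, a solution can exist only when $|y-kp_0|\le\eta$ for an endpoint $p_0$ of $p(I)$. By \eqref{pb} there are $O(1+Z^C\eta)$ such $k$. The $k$ with $y/k\in p(I)$ form an interval, and for them a solution requires
$$\|k\Psi(y/k)\|\ll\eta/\mu.$$
The second derivative of $k\Psi(y/k)$ with respect to $k$ is $k^{-1}(y/k)^2\Psi''(y/k)$. Its absolute value is $\gg Z^{-C}/K$ and $\ll Z^C/K$. By Lemma 2.2 the number of these $k$ is $\ll Z^C(K\eta+K^{2/3})$.
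\end{proof}

\subsection{The distance between two frequencies}

{\bf Lemma 5.2.} Suppose $U\ge2$, and let $\lambda\ne\lambda'$ be two frequencies, possibly from different charts, each with $kZ\le U$. Then
$$|\lambda\pm\lambda'|\gg U^{-C}.$$

\begin{proof}
For the plus sign use \eqref{pb}. For the minus sign let $\lambda=\lambda_{k,l}$ and $w=f(u)/u$. In the coordinates of the chart,
$$kF_x(1,w)+lF_y(1,w)=0,\qquad\lambda^n=\pm\frac{(kw-l)^n}{F(1,w)}.$$
The polynomial in the first equation is not identically zero, because $F$ is not a multiple of a power of a linear form. Its coefficients are integers of size $O(U^C)$. So $\lambda$ is algebraic, of degree at most $n^2$ and absolute multiplicative height $O(U^C)$. The same holds for $\lambda'$. Thus $\lambda-\lambda'$ is a non-zero algebraic number of degree at most $n^4$ and height $O(U^C)$, and Liouville's inequality applies.
\end{proof}

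\subsection{The series $\sum|g_F(\lambda)|^2\lambda^{-3}$}

Let $\gamma_{\fa,K}(\lambda)$ be the sum of the $\gamma_{k,l}$ over the pairs in the block with $\lambda_{k,l}=\lambda$. For a suitable fixed $C_0=C_0(n)\ge1$ put
$$\beta(\fa,K,\eta):=\mu^{7/16}\min\big(1,\ Z^{C_0}(K^{-1/6}+\eta^{1/2})\big).$$
By \eqref{l2}, Lemma 2.5 and Lemma 5.1,
\begin{equation}\label{VT}
\|V_{\fa,K}\|_T\ll\beta(\fa,K,1/T)\qquad(\mu\ge1/T).
\end{equation}
Letting $\eta\to0$ in Lemma 5.1 and using Cauchy's inequality, we also get
\begin{equation}\label{V2}
\|\gamma_{\fa,K}\|_2\ll\beta(\fa,K,0),
\end{equation}
where $\|\cdot\|_2$ is the $\ell^2$ norm over $\lambda$. This remains true if every $\gamma_{k,l}$ is replaced by its absolute value.

For $Y\ge2$ let $\mathcal B(Y)$ be the finite set of blocks with $Z\le Y$ and $K\le Y^{6C_0+2}$. By Proposition 3.1(b),
\begin{equation}\label{rest}
\sum_{(\fa,K)\notin\mathcal B(Y)}\beta(\fa,K,0)\ll\sum_{Z>Y}\mu^{7/16}\log2Z+Y^{-1/3}\sum_{Z\le Y}\mu^{7/16}\ll Y^{-1/3}.
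\end{equation}
Hence $\Gamma:=\sum_{\fa,K}\gamma_{\fa,K}$ converges absolutely in $\ell^2$, and its partial sum $\Gamma_Y$ over $\mathcal B(Y)$ satisfies
\begin{equation}\label{GY}
\|\Gamma-\Gamma_Y\|_2\ll Y^{-1/3}.
\end{equation}

We now identify $\Gamma$. At $z=(u,f(u))$ we have, by \eqref{p},
$$\frac\lambda n\nabla F(z)=\pm\frac\lambda{p(u)}\,(-f'(u),1).$$
This is an integer vector exactly when $\lambda=kp(u)$ and $kf'(u)=l$ for some integers $k\ge1$ and $l$. In that case \eqref{p} gives
$$\gamma_{k,l}=n\sqrt{n-1}\;W(z)\,\lambda^{-3/2}|H(z)|^{-1/2}e(-\sgn H(z)/8).$$
Neither the integrality condition nor $H(z)$ depends on the choice of integral coordinates. Summing over the charts and using Proposition 3.1(a), we get
\begin{equation}\label{G}
\Gamma(\lambda)=n\sqrt{n-1}\;\lambda^{-3/2}g_F(\lambda).
\end{equation}
Together with \eqref{V2} and \eqref{rest}, this proves the absolute convergence asserted in Theorem 1. Every term of $g_F(\lambda)$ has positive real part, and there are terms for some $\lambda$. Therefore $c_F>0$.

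\section{Proofs of the Theorems}

\subsection{Proof of Theorem 1}

Suppose $Y\ge2$ and $Y^{6C_0+2}<T$. Define
$$E_Y(R):=\frac1\pi\Im\sum_\lambda\Gamma_Y(\lambda)e(\lambda R).$$
Every block of $\mathcal B(Y)$ occurs in Lemma 4.1. For the other blocks we use \eqref{VT}. Since $\min(1,w)\le w^{1/(4C_0)}$, we have
$$\beta(\fa,K,1/T)\le\beta(\fa,K,0)+\mu^{3/16}T^{-1/(8C_0)}.$$
There are $O(\log T)$ values $K<Q$. So Lemma 4.1, Proposition 3.1(b) and \eqref{rest} give
\begin{equation}\label{approx}
\|E-E_Y\|_T\ll Y^{-1/3}+T^{-1/(9C_0)}.
\end{equation}

The sum $E_Y$ has $O(Y^C)$ terms, with bounded coefficients. Square it and integrate the oscillating terms by parts. By \eqref{pb} and Lemma 5.2,
\begin{equation}\label{diag}
\int_T^{2T}R^nE_Y^2(R)\,dR=\frac{\|\Gamma_Y\|_2^2}{2\pi^2}\int_T^{2T}R^n\,dR+O(T^nY^C).
\end{equation}
Take $Y=T^{\delta_0}$ with $\delta_0=\delta_0(n)>0$ small. Then \eqref{diag} shows that $\|E_Y\|_T\ll1$. From \eqref{GY}, \eqref{approx}, \eqref{diag} and Cauchy's inequality we obtain
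$$\int_T^{2T}R^nE^2(R)\,dR=\frac{\|\Gamma\|_2^2}{2\pi^2}\int_T^{2T}R^n\,dR+O(T^{n+1-\delta_0/3}).$$
Since $\Delta_F^2(h)\,dh=nR^nE^2(R)\,dR$, summation over dyadic intervals gives
$$\int_1^X\Delta_F^2(h)\,dh=\frac{n\|\Gamma\|_2^2}{2\pi^2(n+1)}X^{1+1/n}+O(X^{1+1/n-\delta_0/(3n)}).$$
By \eqref{G}, this is \eqref{ms}.

Now keep $Y$ fixed. By the Kronecker--Weyl theorem, the trigonometric polynomial $E_Y$ has a limiting distribution, with mean $0$ and variance $\|\Gamma_Y\|_2^2/(2\pi^2)$. By \eqref{approx},
$$\limsup_{T\to\infty}\frac1T\int_1^T|E-E_Y|^2\,dR\ll Y^{-2/3}.$$
Letting $Y\to\infty$, we conclude as in \cite{Bl} that $E$ has a limiting distribution, with mean $0$ and variance $\|\Gamma\|_2^2/(2\pi^2)=(1+1/n)c_F$. By partial integration the distribution is the same for the measure $dh=nR^{n-1}dR$. \qed

\subsection{Proof of Theorem 2}

Here $a=1<b$ at every cusp, so $\DD$ has finite area. Apply Lemma 2.2 with $M\asymp R\mu$ and $\Lambda\asymp\nu/(R\mu^2)$, and remove the weight $W$ by partial summation. This gives
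$$S_\fa(R)\ll R^{2/3}(\mu\nu)^{1/3}+R^{1/2}\mu^{7/16}.$$
By Proposition 3.1 we get $\Delta_F(R^n)\ll R^{2/3}$, which is the first assertion.

In case (i) the sum over $L$ in \eqref{main} is a non-zero multiple of $h^{1/(n-1)}$, and the rest of $D_F(h)$ is $O(h^{1/n})$.

In case (ii) put $\Phi(R):=\sum_{P:\,r_P=r}\Phi_{P,1}(\ell_PR)$, the sum being over rational flat points. Then
\begin{equation}\label{ii}
D_F(R^n)=R^{1-1/r}(\Phi(R)+o(1))+\Delta_F(R^n).
\end{equation}
Since $r\ge3$, the upper bound follows. For $s<0$, Hurwitz's formula reads
$$\zeta(s,\{w\})=\frac{2\Gamma(1-s)}{(2\pi)^{1-s}}\sum_{m\ge1}m^{s-1}\sin\Big(2\pi mw+\frac{\pi s}2\Big),$$
where $\Gamma(1-s)$ is Euler's gamma function. So $\Phi$ is a uniformly almost periodic function of mean zero. By \eqref{pos} and \eqref{Phi}, the coefficient of $\sin2\pi mw$ in $\Phi_{P,1}(w)$ is positive for every $P$ and $m$. Hence different flat points cannot cancel, and $\Phi$ is not identically zero. Each of $\Phi$ and $-\Phi$ therefore exceeds a positive constant on a set of positive lower density. By Theorem 1, $|\Delta_F(R^n)|\le R^{3/5}$ outside a set of density zero. The $\Omega_\pm$-estimate now follows from \eqref{ii}.

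In case (iii) both sums in \eqref{main} are empty, so $D_F=\Delta_F$. The limiting distribution in Theorem 1 has mean zero and positive variance, and so gives positive mass to both open half-lines. This proves the last $\Omega_\pm$-estimate. \qed

\end{document}
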